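# Residual tripartite information after global quenches without the replica trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the von Neumann tripartite information of three large adjacent blocks in stationary states reached after global quenches. From Rényi entropies of integer index, Marić and Fagotti inferred that, when nonzero, it tends to $-\log 2$ as the cross ratio $x$ tends to $1$. We prove this for every shift-invariant state that is Gaussian in the Jordan–Wigner fermions, has extensive entropy, and has a piecewise smooth symbol with a jump. We show that the scaling function $G(x)$ exists, depends only on the jumps, and is negative and monotone. We also determine it at both ends. In particular $G(x)=-\log 2+(1-x)^{\mu+o(1)}$, with an explicit exponent that generally differs from the Rényi-2 one. Finally, we show that interactions allow other residual values. In the infinitely repulsive Hubbard chain, quenches from product states give $-\log p$ for every positive integer $p$.

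---

Universal features of a many-body state often sit in subleading terms of its entropies, and suitable combinations of entropies isolate them. A standard one is the tripartite information

$$I_3(A,B,C)=I_2(A,C)-I_2(A,C|B),\tag{1}$$

where $I_2(A,C)=S(A)+S(C)-S(AC)$, $I_2(A,C|B)=S(AB)+S(BC)-S(B)-S(ABC)$, and $S$ is the von Neumann entropy. It detects topological order in two dimensions [1] and probes the operator content of critical chains [2]. We take $A,B,C$ to be consecutive blocks of an infinite chain. By *scaling limit* we mean $|B|\to\infty$ with $|A|/|B|$ and $|C|/|B|$ tending to finite positive values. We write $x$ for the limit of $|A||C|/[(|A|+|B|)(|B|+|C|)]$.

Marić and Fagotti [3,4] found that the Rényi versions of $I_3$ can remain nonzero at infinite time after a global quench. For integer index $\alpha\ge2$ their field-theory formulas tend to $-\log2$ as $x\to1^-$. They assigned the same *residual tripartite information* $\mathfrak I_3$ to the von Neumann entropy by the replica trick, which exchanges the limits $x\to1$ and $\alpha\to1$. They also asked whether $I_3$ is always negative and which residual values interactions permit. The value $-\log 2$ was later found in a dual model [5] and conjectured for small quenches of the XXZ chain, together with a replica expansion near $x=1$ [6].

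Direct von Neumann results for the related continuum problem concern conformal vacua. There, discarding the operators charged under a group of order $M$ lowers the mutual information of nearly touching intervals by $\log M$ [7,8] (see [9] for replica treatments). For the parity of a Dirac fermion this loss is now known at every $x$ [10], as is the mutual information of the XX ground state [10,11].

In this Letter we work on the lattice, at $\alpha=1$, with arbitrary jumps. We prove $\mathfrak I_3=-\log2$ for noninteracting chains, settle the sign of $I_3$ there, and find how fast the residual value is approached. We then exhibit one interacting Hamiltonian with infinitely many residual values.

***The model.***— Consider a spin-½ chain with $d$ Jordan–Wigner Majorana operators $\vec a_j$ per unit cell. Its state is Gaussian: odd correlators vanish, and even ones follow by Wick's theorem from

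$$N_{j\ell}=\tfrac12\langle\vec a_j\vec a_\ell^{\,t}\rangle=\int_k e^{ik(j-\ell)}N(k),\qquad \int_k\equiv\int_{-\pi}^{\pi}\frac{dk}{2\pi}.\tag{2}$$

The symbol satisfies $0\le N(k)\le1$ and $\overline{N(-k)}=1-N(k)$. We make two assumptions.

- **(H1)** Outside a finite set, $N(k)$ is $C^2$ with bounded second derivative. We denote its jumps by $k_r$ and put $N_r^\pm=N(k_r\pm0)$.
- **(H2)** The entropy is extensive, that is, on some interval of momenta $N(k)$ is not a projector.

The matrices $N_r^\pm$ need not commute and may have eigenvalues $0$ or $1$. In the XY chain, the eigenvalues of a stationary symbol are $1-\vartheta(k)$ and $\vartheta(-k)$, where $\vartheta$ is the filling function. The first two examples below are those of Ref. [3], with stationary symbols taken from Ref. [4].

***Quench from a critical ground state.***— The XY Hamiltonian has symbol $2(J_x-J_y)\sin k\,\sigma^x+2[h-(J_x+J_y)\cos k]\sigma^y$. At late times only the component of the initial $2N(k)-1$ along it survives. For $(J_x,J_y,h):(1,1,1)\to(1,\frac12,\frac12)$, the initial $2N(k)-1$ switches between $\pm\sigma^y$ at $k=\pm\pi/3$. At both points $\vartheta$ jumps between $\frac14$ and $\frac34$.

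***Domain-wall quench.***— Let $|\cdots\uparrow\uparrow\downarrow\downarrow\cdots\rangle$ evolve with $(J_x,J_y,h)=(1,\frac12,0)$. Left and right movers inherit their filling from opposite domains. As a result $\vartheta$ jumps between $0$ and $1$ at $k=0,\pi$.

***Quench with a frozen pattern.***— Our interacting example has three states per site and Hamiltonian

$$H=-\sum_j\sum_{a=\uparrow,\downarrow}\big(|a\,0\rangle\langle0\,a|+|0\,a\rangle\langle a\,0|\big)_{j,j+1}.\tag{3}$$

This is the spin-1 chain of Ref. [12]. Read in terms of electrons, it is the Hubbard chain at infinite repulsion. Particles move as in the XX chain, while the sequence of their spins is conserved [13]. Let $\omega_0,\omega_1,\dots$ be a sequence of spins with minimal period $p$. We start from the product state $|\Psi_\omega\rangle$ in which site $2i\ge0$ holds spin $\omega_i$ and all other sites are empty.

***Towards the scaling limit.***— To each jump we attach a chiral field, in the spirit of Refs. [3,4]. On $\mathfrak h=\bigoplus_rL^2(\mathbb R)\otimes\mathbb C^d$ define

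$$\hat N=\bigoplus_r\big[\Pi\otimes N_r^++(1-\Pi)\otimes N_r^-\big],\tag{4}$$

where $\Pi$ projects on positive momenta and has kernel $i/[2\pi(y-y'+i0)]$. Let complex conjugation also exchange the summands of $k_r$ and $-k_r$. Then $\overline{\hat N}=1-\hat N$, so $\hat N$ defines a Gaussian state of Majorana fields.

Fix separated bounded intervals $\mathsf A,\mathsf C\subset\mathbb R$. Call $V=V_A\oplus V_C\subset\mathfrak h$ *admissible* if $V_A$ and $V_C$ are conjugation-invariant, have finite even dimension, and consist of functions supported in $\mathsf A$ and $\mathsf C$ respectively. Let $\rho_V$ be the density matrix of these modes, and $\sigma_V$ its image under the sign change of $V_A$. Define

$$\Delta(x)=\sup_V\Big[S\Big(\frac{\rho_V+\sigma_V}{2}\Big)-S(\rho_V)\Big].\tag{5}$$

This is the entropic order parameter [8], or entanglement asymmetry [14], of the parity of $\mathsf A$. The bracket is a relative entropy, so it grows with $V$. Orientation-preserving Möbius maps act on $L^2(\mathbb R)$ by real unitaries that commute with $\Pi$. Hence $\Delta$ depends on the intervals only through $x$. It is nondecreasing, because enlarging the intervals increases $x$.

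***Results.***— Let $\cos\delta_{rj}$, with $0\le\delta_{rj}\le\pi/2$, be the singular values of

$$\Xi_r=\sqrt{N_r^+}\sqrt{N_r^-}+\sqrt{1-N_r^+}\sqrt{1-N_r^-}.\tag{6}$$

The angles $\delta_{r1},\dots,\delta_{rd}$ all vanish only if $N_r^+=N_r^-$. Put

$$\mu=\frac1{2\pi^2}\sum_{r,j}\delta_{rj}^2,\qquad\Omega(\lambda)=\frac1{4\pi^2}\sum_r\operatorname{tr}\log^2\!\big[(\lambda+N_r^-)^{-1}(\lambda+N_r^+)\big],\qquad\kappa=\int_0^\infty\Omega\,d\lambda.\tag{7}$$

**Theorem 1.** *Under (H1) and (H2), the tripartite information of the spins converges in the scaling limit to $G(x)=-\Delta(x)$. If the symbol is continuous, $G=0$. Otherwise $G$ is nonincreasing, $-\log2<G(x)<0$, and $G(x)=-\kappa x+o(x)$ as $x\to0$. As $x\to1^-$,*

$$\boxed{G(x)=-\log2+(1-x)^{\mu+o(1)}.}\tag{8}$$

So a single jump, however small, gives $\mathfrak I_3=-\log2$. If the eigenvectors of the symbol are continuous, each discontinuity $k_F$ of $\vartheta$ appears twice in (7), and

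$$\mu=\frac1{\pi^2}\sum_{k_F}\Big(\arcsin\sqrt{\vartheta(k_F+0)}-\arcsin\sqrt{\vartheta(k_F-0)}\Big)^2.\tag{9}$$

The Rényi-2 exponent $\gamma$ of Ref. [3] has $\arctan\frac{\vartheta}{1-\vartheta}$ in place of $\arcsin\sqrt\vartheta$. For the quench from the critical state, $\mu=\frac1{18}$ while $\gamma=\frac2{\pi^2}\arctan^2\frac43\approx0.17$. The von Neumann quantity therefore approaches its limit much more slowly. For the domain wall, $\mu=\frac12$ and $\kappa=\frac13$. These values agree with the replica expansion of Ref. [6] at the free point and with the slope found in Ref. [10].

**Theorem 2.** *Under (3), $|\Psi_\omega\rangle$ relaxes locally to a stationary state whose tripartite information has a nonpositive, nonincreasing scaling limit $G(x)$, and*

$$\boxed{\lim_{x\to1^-}G(x)=-\log M,\qquad M=\begin{cases}p&\text{for blocks of electrons,}\\ \operatorname{lcm}(2,p)&\text{for blocks of the spin-1 chain.}\end{cases}}\tag{10}$$

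The pattern $\uparrow\uparrow\downarrow$ gives $-\log3$ and $-\log6$. Stacking independent chains of the kind in Theorem 1 cannot produce either value.

***Method.***— We reduce $I_3$ to an asymmetry, take the scaling limit of the asymmetry, and evaluate it as a problem of state discrimination. We first collect the tools.

Let a group of order $M$ act unitarily. Write $\bar\rho$ for the average of the orbit $\{\rho^g\}$, and $\Delta[\rho]=S(\bar\rho)-S(\rho)=S(\rho\|\bar\rho)$. Let $\mathsf e$ be the least error probability in guessing a uniformly drawn $g$ from $\rho^g$. The Holevo and Fano inequalities and Audenaert's bound [15] give

$$\log M-H_2(\mathsf e)-\mathsf e\log(M-1)\le\Delta[\rho]\le\tfrac12\max_g\|\rho-\rho^g\|_1\log M,\tag{11}$$

where $H_2$ is the binary entropy.

For two states, $\mathsf e=\frac12-\frac14\|\rho-\sigma\|_1$. With $Q_s=\operatorname{tr}\rho^s\sigma^{1-s}$, $\rho=\sum\rho_i|i\rangle\langle i|$ and $\sigma=\sum\sigma_j|j'\rangle\langle j'|$, one has [16]

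$$\tfrac14\sum_{i,j}|\langle i|j'\rangle|^2\min(\rho_i,\sigma_j)\le\mathsf e\le\tfrac12Q_{1/2}.\tag{12}$$

For $0<s<1$, $Q_s\le1$, and $Q_s$ cannot decrease under restriction to a subsystem. For Gaussian states with Majorana correlation matrices $X,X'$ it equals

$$Q_s[X,X']=\big|\det\big(X^sX'^{\,1-s}+(1-X)^s(1-X')^{1-s}\big)\big|^{1/2}.\tag{13}$$

For arbitrary $0\le X,X'\le1$, the square of (13) is the $Q_s$ of the number-conserving Gaussian states with these correlation matrices [17].

The entropy of a set $X$ of Majorana modes is $-\operatorname{tr}N_X\log N_X$, where $N_X$ is the compression of $N$. We use

$$-t\log t=\int_0^\infty\big[\log(1+t/\lambda)-t\log(1+1/\lambda)\big]d\lambda\tag{14}$$

(compare Ref. [18]). It writes the fermionic mutual information $I_2^F$, conditional or not, as $\int_0^\infty J_\lambda\,d\lambda$. Here $J_\lambda$ is the same combination with $S(X)$ replaced by $\log\det(\lambda+N_X)$. In particular

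$$J_\lambda(X,Y)=-\log\det(1-K^\dagger K),\qquad K=(\lambda+N_X)^{-1/2}N_{XY}(\lambda+N_Y)^{-1/2},$$

where $N_{XY}$ is the off-diagonal block.

From $\lambda\le\lambda+N\le\lambda+1$ we get $\|K\|\le1/(1+\lambda)$. Since $-\log(1-u)\le u\,[1-\log(1-u)]$, it follows that

$$0\le J_\lambda(X,Y)\le\big[1+\log(1+1/\lambda)\big]\sum_j\min(1,s_j^2/\lambda^2),\tag{15}$$

where $s_j$ are the singular values of $N_{XY}$.

From now on $n=|B|$ and $B=\{0,\dots,n-1\}$. The letter $c$ denotes constants independent of $n$ and $\lambda$.

***Removing the string.***— Let $P_X$ be the fermion parity of $X$.

**Lemma 1.** *Let $U_B=P_B$. If $d=2$ and the state conserves particle number, we also allow $U_B=e^{i\theta n_B}$ with $e^{i\theta}\ne1$, where $n_B$ counts the particles in $B$. Then $\langle U_BO\rangle\to0$, uniformly over fermionic operators $O$ on $A\cup C$ with $\|O\|\le1$.*

*Proof.* By (H2) there are a continuity point $k_0\ne0,\pi$ and a unit vector $v$ such that $N(k_0)v=\vartheta_0v$ with $0<\vartheta_0<1$. In the number-conserving case choose $v$ of definite charge.

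Take orthonormal $\chi_1,\dots,\chi_m\in C_c^\infty(0,1)$ and set $f_i(j)=n^{-1/2}e^{ik_0j}\chi_i(j/n)v$. The vectors $f_i,\bar f_i$ are asymptotically orthonormal, and $\|(N-\vartheta_0)f_i\|\to0$. Let $W$ be their span.

The block of $N$ between $W$ and its complement in $ABC$ has rank at most $2m$, and its norm tends to zero. By (15) the corresponding mutual information tends to zero. By Pinsker's inequality the state approaches the product of its two marginals in trace norm. Since $U_B=U_WU_{B\ominus W}$ up to a phase,

$$\limsup_n\,\sup_O|\langle U_BO\rangle|\le\lim_n|\langle U_W\rangle|=|1-\vartheta_0+\vartheta_0e^{i\theta}|^m,$$

with $\theta=\pi$ for the parity. Now let $m\to\infty$. ∎

Represent the fermionic density matrix $\rho^F$ of $A\cup C$ on the spins of $A\cup C$, by a Jordan–Wigner map that skips $B$. Compare it with the spin density matrix $\rho^{\rm spin}$ [19]. The two agree on operators that are even in both blocks, and both vanish on operators of odd total parity. A spin operator that is odd in both blocks equals $P_B$ times a fermionic operator of the same norm.

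The two matrices therefore have the same average over $\{1,P_A\}$. Connected blocks have equal spin and fermion entropies, so

$$I_3=I_3^F-\Delta[\rho^F]+\Delta[\rho^{\rm spin}].\tag{16}$$

Lemma 1 gives $\|\rho^{\rm spin}-P_A\rho^{\rm spin}P_A\|_1\to0$. By (11) the last term of (16) tends to zero.

***The fermionic part.***— Next we show that $I_3^F\to0$. On the lattice this is expected from the determinant conjecture of Ref. [20]. In the continuum vacuum it is known [7,21].

**Lemma 2.** *In the scaling limit, $I_2^F(A,C|B)$ and $I_2^F(A,C)$ both tend to $-\kappa\log(1-x)$.*

*Proof. (a) Conditional information.* Let $T_\ell$ be the block Toeplitz matrix of $\ell$ cells with symbol $w=\lambda+N(k)$. For strictly positive definite, piecewise $C^{1+\epsilon}$ symbols, Basor, Ehrhardt and Virtanen [22, Corollary 2.4 and Remark 2.5] proved

$$\log\det T_\ell=c_1(\lambda)\,\ell+\Omega(\lambda)\log\ell+c_0(\lambda)+o(1).$$

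Hence $J_\lambda(A,C|B)\to-\Omega(\lambda)\log(1-x)$ for each $\lambda>0$. To integrate over $\lambda$ by dominated convergence, it suffices to prove

$$0\le\log\frac{\det T_{\ell+1}}{\det T_\ell}-\int_k\log\det w\le\frac c\ell\min(\lambda^{-1/2},\lambda^{-2}).\tag{17}$$

Indeed, $J_\lambda(A,C|B)$ is a difference of two sums, each of $|A|$ such terms with $\ell\ge n$.

The ratio in (17) is the determinant of the Schur complement $\mathsf E=\min_R\int_kR^\dagger wR$. The minimum runs over matrix polynomials in $e^{ik}$ of degree at most $\ell$ with constant term $1$. It decreases with $\ell$, so Szegő's theorem gives the lower bound.

For the upper bound, let $F$ be the Jackson kernel of degree at most $\ell$. It is even, has unit mean, and satisfies $0\le F(k)\le c\ell(1+\ell|k|)^{-4}$. Put $\tilde w=F*w$ and $q=F*\tilde w^{-1}$.

By the matrix Fejér–Riesz theorem, $q=RR^\dagger$ for a polynomial $R$ of degree at most $\ell$ whose constant term satisfies $\log|\det R_0|^2=\int_k\log\det q$. Therefore

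$$\log\det\mathsf E+\int_k\log\det q\le\log\det\int_kR^\dagger wR\le\int_k\operatorname{tr}(wq)-d=0.$$

Concavity of $\log\det$ gives $\int_k\log\det q\ge-\int_k\log\det\tilde w$. The middle term of (17) is thus at most

$$\int_k\operatorname{tr}[\phi(F*N)-\phi(N)],\qquad\phi(t)=\log(1+t/\lambda)-\frac t{1+\lambda}.$$

On $[0,1]$, $\phi$ is increasing and concave, and $0\le\phi(t)\le\sqrt t\min(\lambda^{-1/2},\lambda^{-2})$. By Weyl's inequality the integrand is at most $d\,\phi(\|F*N-N\|)$.

At distance $\varrho$ from the exceptional set in (H1), evenness and decay of $F$ give $\|F*N-N\|\le c[\ell^{-2}+(1+\ell\varrho)^{-3}]$. The square root of this bound has integral $O(1/\ell)$, which proves (17).

*(b) Passage to the continuum.* Let $\mathsf A,\mathsf C$ be the limits of $A/n$ and $C/n$. Define uniformly bounded maps from $\mathfrak h$ to the lattice by

$$(E_nf)(j)=\sqrt n\sum_re^{ik_rj}\int_{j/n}^{(j+1)/n}f_r(y)\,dy.$$

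They commute with conjugation. For all $f,g\in\mathfrak h$,

$$\langle E_nf,E_ng\rangle\to\langle f,g\rangle,\qquad\|NE_nf-E_n\hat Nf\|\to0,\qquad\|1_AE_nf-E_n1_{\mathsf A}f\|\to0,\tag{18}$$

and likewise for $C$. For band-limited $f$, the first two statements hold because the Fourier transform of the $r$-th term is supported within $O(1/n)$ of $k_r$. The third is clear for bounded $f$. Density gives the general case.

Two integrations by parts give

$$N_{j\ell}=\sum_re^{ik_r(j-\ell)}\frac{i(N_r^+-N_r^-)}{2\pi(j-\ell)}+O(|j-\ell|^{-2}).\tag{19}$$

Thus $N_{AC}-E_n\hat N_{\mathsf{AC}}E_n^\dagger\to0$ in Hilbert–Schmidt norm. By polynomial approximation, the second statement in (18) extends to continuous functions of $N_A$ and $N_C$. Hence $\|K-E_n\hat KE_n^\dagger\|_2\to0$, where hats denote continuum quantities. All moments of $K^\dagger K$ converge, and $\|K\|\le1/(1+\lambda)$ then gives $J_\lambda(A,C)\to\hat J_\lambda$.

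For domination we show $\sum_js_j(N_{AC})^{2/3}\le c$. This sum is subadditive, so we treat the terms of (19) separately.

- The remainder has rank $O(n)$ and Hilbert–Schmidt norm $O(1/n)$. It contributes $O(1)$ by Hölder's inequality.
- In each main term expand $1/(\ell-j)=\sum_m(j-j_0)^m/(\ell-j_0)^{m+1}$, where $j_0$ is the left end of $A$. This gives rank-one matrices whose norms decay geometrically, uniformly in $n$.

By (15), $J_\lambda(A,C)\le c\,[1+\log(1+1/\lambda)]\min(\lambda^{-2/3},\lambda^{-2})$, which is integrable.

*(c) The continuum determinant.* It remains to show

$$\hat J_\lambda=-\Omega(\lambda)\log(1-x).\tag{20}$$

A constant congruence leaves $\hat J_\lambda$ unchanged. We may therefore replace $\lambda+N_r^-$ by $1$ and $\lambda+N_r^+$ by a diagonal matrix with entries $e^{2\pi\beta}$, so that $\Omega=\sum\beta^2$. The problem splits into scalar operators $1+\zeta\Pi$ with $\zeta=e^{2\pi\beta}-1$. We invert these by the resolvent method of Ref. [21].

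For $X=\bigcup_i(a_i,b_i)$ let $u_X(y)=\prod_i\frac{y-b_i}{y-a_i}$ and $Y=\prod_i\big(\frac{y-b_i}{y-a_i}\big)^{i\beta}$. Both $Y$ and $1/Y$ are bounded and analytic off $\overline X$. The boundary values satisfy $Y_-=(1+\zeta1_X)Y_+$. Divide the equation $f+\zeta1_X\Pi f=g$ by $Y_-$ and apply $\Pi$. This gives $\Pi f=Y_+\Pi Y_-^{-1}g$, that is,

$$\Pi_X(1+\zeta\Pi_X)^{-1}=e^{-2\pi\beta}|u_X|^{i\beta}\,\Pi_X\,|u_X|^{-i\beta}.$$

Now $-\partial_\zeta\hat J$ is the trace of this operator for $X=\mathsf A\cup\mathsf C$ minus the direct sum of those for $\mathsf A$ and $\mathsf C$. The difference is trace class, because $\Pi_{\mathsf{AC}}$ is. Its kernel is continuous on $\mathsf A\times\mathsf A$, with diagonal $-e^{-2\pi\beta}\frac\beta{2\pi}(\log u_{\mathsf C})'$. The same holds with $\mathsf A$ and $\mathsf C$ exchanged.

Since $\int_{\mathsf A}(\log u_{\mathsf C})'=\int_{\mathsf C}(\log u_{\mathsf A})'=-\log(1-x)$, we obtain $\partial_\beta\hat J=-2\beta\log(1-x)$. Integrating from $\beta=0$ and summing gives (20). ∎

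***Convergence of the asymmetry.***— For a fermionic state $\rho$ of two sets of modes, let $\rho^0$ be the product of its marginals. It is invariant under $P_A$, so

$$I_2^F=\Delta[\rho]+\Delta'[\rho],\qquad\Delta'[\rho]=S(\bar\rho\,\|\,\rho^0)=S(\rho^0)-S(\bar\rho).\tag{21}$$

Both terms are relative entropies, so both decrease when modes are discarded. In fixed dimension both are continuous.

For admissible $V$, consider the lattice modes $1_AE_nV_A\oplus1_CE_nV_C$. By (18), their correlation matrix converges to $\hat N_V$ after orthonormalisation. Hence

$$\liminf_n\Delta[\rho^F]\ge\sup_V\Delta[\rho_V],\qquad\liminf_n\Delta'[\rho^F]\ge\sup_V\Delta'[\rho_V].$$

Admissible subspaces form a directed set, so the right-hand sides add up to $\sup_VI_2^F(V_A,V_C)$. Along an exhausting sequence $K_V\to\hat K$ in Hilbert–Schmidt norm. By Fatou's lemma the supremum is at least $\int\hat J_\lambda\,d\lambda$.

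By Lemma 2, that integral is the limit of $\Delta[\rho^F]+\Delta'[\rho^F]$. Each term must therefore converge to its lower bound. With (16) this proves $I_3\to-\Delta(x)$.

Without jumps, $\mathfrak h=0$ and $G=0$. With a jump, $\hat N_{\mathsf{AC}}\ne0$, so $\rho_V\ne\sigma_V$ for some $V$ and $G<0$.

We now compute the slope. Equation (21) gives $\Delta(x)\le-\kappa\log(1-x)$. For the converse take $\mathsf A=(0,1)$ and $\mathsf C=\mathsf A+x^{-1/2}$, and translate $V_C$ with $\mathsf C$. Then $\rho_V^0$ does not depend on $x$, and $\hat N_{\mathsf{AC}}/\sqrt x$ converges in Hilbert–Schmidt norm as $x\to0$.

The state $\bar\rho_V$ is even in the off-diagonal block, so $\bar\rho_V-\rho_V^0=O(x)$. Its support lies in that of $\rho_V^0$, hence $\Delta'[\rho_V]=O(x^2)$. By (21) and Fatou's lemma,

$$\liminf_{x\to0}\frac{\Delta(x)}x\ge\int_0^\infty\lim_{x\to0}\frac{\|K_V\|_2^2}{x}\,d\lambda.$$

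As $V$ exhausts the space, the integrand tends to $\lim_{x\to0}\hat J_\lambda/x=\Omega(\lambda)$. A second use of Fatou's lemma gives the slope $\kappa$.

***The exponent.***— Let $\mathsf e$ and $q_s$ be the infima over $V$ of the error probability and of $Q_s$ for the pair $\rho_V,\sigma_V$. Both quantities are monotone in $V$. By (11),

$$2\mathsf e\log2\le\log2+G(x)\le H_2(\mathsf e).\tag{22}$$

Let $0<\varepsilon<\frac12$. For $0\le a\le b$ write

$$\sqrt{ab}=a^{\frac{2\varepsilon}{1+2\varepsilon}}\big(a^{\frac12-\varepsilon}b^{\frac12+\varepsilon}\big)^{\frac1{1+2\varepsilon}}.$$

Hölder's inequality, the bounds (12) and the symmetry $Q_s=Q_{1-s}$ then give

$$\mathsf e\le\tfrac12q_{1/2},\qquad q_{1/2}^{1+2\varepsilon}\le2(4\mathsf e)^{2\varepsilon}q_{1/2+\varepsilon}.\tag{23}$$

It remains to estimate $q_s$. This is a quantum Chernoff problem, treated in Ref. [17] for shift-invariant lattice states. Our states live in the continuum and need not be faithful, so we give a separate argument.

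*(a) Logarithmic coordinates.* Take $\mathsf C=(1,e^L)=-\mathsf A$, so that $1-x=\operatorname{sech}^2(L/2)\sim4e^{-L}$. The unitary map $f\mapsto e^{z/2}\big(f(e^z),f(-e^z)\big)$ turns $\mathsf A\cup\mathsf C$ into the interval $0<z<L$ with two channels. The sign change becomes $\sigma^z$. The projector $\Pi$ becomes a convolution with symbol

$$\Pi(t)=\tfrac12\big(1+\tanh(\pi t)\,\sigma^z-\operatorname{sech}(\pi t)\,\sigma^y\big).$$

Let $X(t)$ be (4) with $\Pi(t)$ in place of $\Pi$, and define

$$\mu(s)=-\int_{\mathbb R}\frac{dt}{2\pi}\log Q_s[X(t),\sigma^zX(t)\sigma^z].$$

*(b) Two projectors.* Let $X,X'$ have the form (4), with projectors $\Pi_+,\Pi_+'$ on a finite-dimensional space. Put $\Pi_-=1-\Pi_+$, $\Pi'_-=1-\Pi'_+$ and $D=\Pi_+-\Pi_+'$. At $s=\frac12$, the $r$-th block of the matrix in (13) is

$$Z=(\Pi_+\Pi_+'+\Pi_-\Pi_-')\otimes1+\Pi_+\Pi_-'\otimes\Xi_r+\Pi_-\Pi_+'\otimes\Xi_r^\dagger.$$

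Using $D^2=\Pi_+\Pi_-'\Pi_++\Pi_-\Pi_+'\Pi_-$ we find

$$ZZ^\dagger=1-\Pi_+D^2\otimes(1-\Xi_r\Xi_r^\dagger)-\Pi_-D^2\otimes(1-\Xi_r^\dagger\Xi_r).$$

Therefore

$$Q_{1/2}[X,X']=\prod_{r,j}\det(1-D^2\sin^2\delta_{rj})^{1/4}.\tag{24}$$

For $X(t)$ and $\sigma^zX(t)\sigma^z$, $D^2$ is $\operatorname{sech}^2(\pi t)$ times the $2\times2$ identity. Differentiation in $\delta$ shows that

$$-\int\frac{dt}{2\pi}\log\big(1-\sin^2\delta\operatorname{sech}^2\pi t\big)=\frac{\delta^2}{\pi^2}.\tag{25}$$

Hence $\mu(\frac12)=\mu$.

For $t\ne0$, $Q_s^2$ is a nonzero finite sum of exponentials in $s$ with positive weights. So $\log Q_s$ is smooth, convex, nonpositive and symmetric about $\frac12$. For $\varepsilon\le\frac14$ the quotient $(\log Q_{1/2+\varepsilon}-\log Q_{1/2})/\varepsilon$ lies in $[0,4|\log Q_{1/2}|]$, and it tends to zero with $\varepsilon$. Dominated convergence gives

$$\mu(\tfrac12+\varepsilon)=\mu-o(\varepsilon).\tag{26}$$

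*(c) Upper bound by restriction.* Take for $V$ the functions of $z$ that are constant on each of $\ell=\lfloor L/\xi\rfloor$ consecutive cells of width $\xi$. Then $\hat N_V$ is block Toeplitz, with continuous symbol

$$X_\xi(\theta)=\sum_{l\in\mathbb Z}\operatorname{sinc}^2\!\big(\tfrac\theta2+\pi l\big)\,X\big(\tfrac{\theta+2\pi l}\xi\big).$$

The weights sum to one, and $X_\xi(\xi t)\to X(t)$ as $\xi\to0$.

For continuous symbols, $\|T_\ell(a)T_\ell(b)-T_\ell(ab)\|_2^2=o(\ell)$. Let $Z$ be the matrix in (13). By polynomial approximation, $\ell^{-1}\operatorname{tr}\log(\eta+ZZ^\dagger)$ converges, for each $\eta>0$, to the average of the same expression in the symbols. Let $\eta\to0$. Then let $\xi\to0$, using Fatou's lemma and $\log Q_s\le0$. We obtain

$$\limsup_{L\to\infty}L^{-1}\log q_s\le-\mu(s).\tag{27}$$

*(d) Lower bound by extension.* Let $g$ be smooth, equal to $1$ on $[0,L]$, and zero outside $[-1,L+1]$, with edges of fixed shape. Put $\varphi(y)=\frac\pi2\operatorname{sgn}(y)\,g(\log|y|)$. On $\mathsf A\cup\mathsf C$, $e^{i\varphi}$ is the sign change times a constant phase. Set $\Pi'=e^{i\varphi}\Pi e^{-i\varphi}$ and $D=\Pi-\Pi'$.

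In the coordinate $z$, the kernel of $D$ is bounded by $ce^{-|z-z'|/2}$. It vanishes when both arguments lie outside $[-1,L+1]$. On $[0,L]^2$ it is the convolution kernel with symbol $-\operatorname{sech}(\pi t)\sigma^y$. Hence, for each $m\ge1$,

$$\operatorname{tr}D^{2m}=2L\int\frac{dt}{2\pi}\operatorname{sech}^{2m}(\pi t)+O(1).\tag{28}$$

The compact operator $D^2$ commutes with $\Pi$ and $\Pi'$, and the two projectors agree on its kernel. So $L^2(\mathbb R)$ is exhausted by finite-dimensional subspaces invariant under both, and (24) holds on each of them. Project an admissible $V$ onto such a subspace, apply the monotonicity of $Q_{1/2}$ for number-conserving states, and let the subspace grow. This gives

$$q_{1/2}\ge\prod_{r,j}\det(1-D^2\sin^2\delta_{rj})^{1/4}.\tag{29}$$

We claim that $L^{-1}\log\det(1-D^2\sin^2\delta)\to-2\delta^2/\pi^2$.

For $\delta<\pi/2$, expand the logarithm and use (28) and (25). The bound $\operatorname{tr}D^{2m}\le\operatorname{tr}D^2\le cL$ justifies the termwise limit.

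For $\delta=\pi/2$, use the Szegő–Widom identity [23], transferred to the line by the Cayley map. For smooth real $\varphi$ of compact support it reads

$$\det\nolimits_{\operatorname{Ran}\Pi}(\Pi e^{i\varphi}\Pi e^{-i\varphi}\Pi)=\exp\big(-\|\Pi\varphi(1-\Pi)\|_2^2\big).$$

Applied to $\Pi$ and to $1-\Pi$, it gives $\log\det(1-D^2)=-\|[\Pi,\varphi]\|_2^2$. The kernel estimate behind (28) evaluates the right-hand side as

$$-\frac{\pi^2}2L\int\frac{dt}{2\pi}\operatorname{sech}^2(\pi t)+O(1)=-\frac L2+O(1).$$

This proves the claim. Hence $\liminf L^{-1}\log q_{1/2}\ge-\mu$.

*(e) Conclusion.* Insert this bound, (26) and (27) into (23), and let $\varepsilon\to0$. We get $\mathsf e=e^{-\mu L+o(L)}$, and (22) gives (8).

For every $L$, each determinant in (29) is at least $\det(1-D^2)>0$. So $\mathsf e>0$ by (23), and $G(x)>-\log2$. Theorem 1 is proved. ∎

***The frozen pattern.***— We turn to Theorem 2.

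*(a) Relaxation.* The occupations evolve as free fermions with hopping matrix $\mathsf h$. Their initial correlation matrix is $\frac12(1+\Sigma)1_{j\ge0}$, where $\Sigma=(-1)^j$ anticommutes with $\mathsf h$. At time $t$ it is

$$\tfrac12(1+\Sigma e^{2i\mathsf ht})\,e^{-i\mathsf ht}1_{j\ge0}e^{i\mathsf ht}.$$

By stationary phase, $e^{-i\mathsf ht}1_{j\ge0}e^{i\mathsf ht}$ tends strongly to the projector on left movers, and $e^{2i\mathsf ht}$ carries left movers to $+\infty$. Compressed to any left half-line, the correlation matrix therefore converges strongly. The limit has $\vartheta=\frac12$ on left movers and $\vartheta=0$ on right movers. It satisfies (H1) and (H2) and has two jumps. Write $\rho_X$ for its density matrix on an interval $X$.

Let $\mathcal W_s$ be the isometry that gives the particles of $X$ the spins $\omega_s,\omega_{s+1},\dots$ from left to right. In the evolved state of (3), the offset $s$ is the number $n_<$ of particles to the left of $X$, modulo $p$.

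Expand the projector on $n_<\equiv s$ in the strings $e^{2\pi iln_</p}$. Apply the proof of Lemma 1 on the half-line that ends with $X$, placing the wave packets to the left of $X$ and taking $t\to\infty$ first. That proof needs only the strong convergence above and the dimension-independent bound (15). All terms with $l\ne0$ vanish, and the state of $X$ tends to

$$\frac1p\sum_{s=0}^{p-1}\mathcal W_s\rho_X\mathcal W_s^\dagger.\tag{30}$$

*(b) Entropies.* The particle number of $X$ is distributed as a sum of independent Bernoulli variables with mean $|X|/4$. So the probability that $A$, $B$ or $C$ holds fewer than $p$ particles is exponentially small in $n$. By Fannes' inequality, discarding this event changes entropies by $o(1)$.

Outside this event each block determines its own offset, because $p$ is the minimal period. The offsets then act as orthogonal labels attached to the blocks. In particular, a connected block has entropy $S(\rho_X)+\log p+o(1)$.

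For $A\cup C$, label $A$ by the offset at its right end, which is also the offset of $B$. This label is uniformly distributed. Tracing out $B$ measures it and thereby dephases $n_A$ modulo $p$. Call this dephasing $\mathcal E_p$. The offset of $C$ differs from that of $B$ by $n_B$. Hence $S(AC)=\log p+S(\tau)+o(1)$, where

$$\tau=\sum_{b=0}^{p-1}|b\rangle\langle b|\otimes\operatorname{tr}_B\big[\mathbb 1(n_B\equiv b)\,\mathcal E_p(\rho_{ABC})\big].$$

For spins, average $\tau$ over cyclic shifts of $b$ and over $P_A$. The result is $p^{-1}\mathbb 1\otimes\mathcal E_M(\rho^F)$ with $M=\operatorname{lcm}(2,p)$.

The components removed by this average contain strings $e^{i\theta n_B}$ with $\theta=2\pi l/p+\pi\epsilon$ and $(l,\epsilon)\ne(0,0)$. Here $\epsilon=1$ marks operators odd in both blocks, and these survive $\mathcal E_p$ only for odd $p$. Thus $e^{i\theta}\ne1$ in every case. By Lemma 1 and (11), the average changes the entropy by $o(1)$.

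For electrons the Jordan–Wigner string is absent. We average over shifts only, and obtain the same result with $M=p$.

The terms $\log p$ cancel in (1). In both cases

$$I_3=I_3^F-\big[S(\mathcal E_M\rho^F)-S(\rho^F)\big]+o(1).$$

*(c) The limit.* The bracket is the asymmetry for the group generated by $e^{2\pi in_A/M}$. Lemma 2 and the argument following (21) apply unchanged, with subspaces $V$ invariant under this group. So $G$ exists, is nonincreasing, and lies in $[-\log M,0]$.

Any two distinct group elements produce different symbols from $X(t)$. The argument for (27) then gives subspaces $V$ on which $Q_{1/2}\to0$ for every pair as $x\to1$. The Barnum–Knill bound [24] and the inequality $\|\sqrt\rho\sqrt\sigma\|_1^2\le Q_{1/2}$ give

$$\mathsf e\le\frac1M\sum_{g\ne g'}\big\|\sqrt{\rho^g}\sqrt{\rho^{g'}}\big\|_1\to0.$$

By (11) the asymmetry tends to $\log M$. ∎

***Discussion.***— In all the states considered here, $-G(x)$ is the information that $A\cup C$ holds about a relative phase between its two parts. The spins, or the electrons, cannot access this phase, because doing so requires a string through $B$ that the extensive entropy destroys. The auxiliary free fermions can access it, and every length scale between $|B|$ and $\min(|A|,|C|)$ gives them further evidence. The residual value counts the possible phases, and $\mu$ is the rate at which errors are suppressed.

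Several questions remain. We have no closed form for $G$ at intermediate $x$ for general jumps. When (4) is the Dirac vacuum, Theorem 1 identifies $-G$ with the function computed in Ref. [10]. The $o(1)$ in (8) may hide a power of $\log(1-x)$. We have not treated Rényi entropies or the Kramers–Wannier dual models of Refs. [3,5]. Finally, Theorem 2 relies on the exact separation of charge and spin in (3). It shows that interactions can change $\mathfrak I_3$, but it does not decide the conjecture of Ref. [6] for the XXZ chain.
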